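\documentclass[pra,twocolumn,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\erf}[1]{Eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dg}{^\dagger}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\Tr}{\text{Tr}}
\newcommand{\tr}{\text{tr}}
\newcommand{\s}[1]{\hat{\sigma}_{#1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\past}[1]{\overleftarrow{#1}}
\newcommand{\fut}[1]{\overrightarrow{#1}}
\newcommand{\both}[1]{\overleftrightarrow{#1}}
\newcommand{\fil}{_{\text F}}
\newcommand{\sm}{_{\text S}}
\newcommand{\god}{_{\text T}}
\newcommand{\estrho}{\check{\rho}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kall}{{\cal K}_{\rm all}}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}}

\begin{document}

\title{Quantum state smoothing as a minimax estimation problem: \\ three cost functions and an unknown unravelling}
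\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum state smoothing uses an observer's past and future measurement records to estimate the true state of a partially observed open system. The smoothed state and its lustrated version are known to be optimal estimators, but only if the observer knows how the rest of the environment is measured (unravelled). Under a wrong assumption, smoothing can be worse than filtering. Here we remove this requirement. For any set of candidate unravellings, we characterize the estimator with the lowest worst-case risk for the trace-square deviation, the relative entropy and the linear infidelity. It is never worse than filtering. When nothing is known about the unravelling, we solve the trace-square problem in closed form for every qubit system. In every finite dimension, we give explicit estimators for the first two costs that beat filtering for all unravellings at once, provided the future record is informationally complete. We also determine when such an improvement is possible. Let the filtered state have rank $d$, and let the effects of the future record span $k$ dimensions. It is impossible if $k\le 3$, possible for almost every filtered state if $k\ge 2d$, and always possible if $k\ge d^2-d+2$. All three thresholds are sharp for every $d\ge2$.
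\end{abstract}
\maketitle

\section{Introduction}
An observer who monitors an open quantum system can condition her state at time $\tau$ on her past record $\past{\rm O}$. This is quantum filtering \cite{WisMil10}. If she does not need the estimate in real time, she can also use her future record $\fut{\rm O}$. The quantum state smoothing theory of Guevara and Wiseman \cite{GueWis15} does so in a way that always gives a valid state.

In this theory the observer, Alice, monitors part of the environment. A second, possibly hypothetical, observer, Bob, monitors the rest and obtains a record ${\rm U}$ that Alice never sees. The two past records determine the true state $\rho\god$, which we take to be pure unless stated otherwise. Alice's filtered and smoothed states are its conditional means,
\beq\label{means}
\rho\fil=\E_{\past{\rm U}|\past{\rm O}}\{\rho\god\}\,,\qquad
\rho\sm=\E_{\past{\rm U}|\both{\rm O}}\{\rho\god\}\,,
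\eeq
where $\both{\rm O}$ is her whole record. Laverick, Guevara and Wiseman \cite{LGW21} proved that $\rho\sm$ minimizes the risk (expected cost) when the cost is the trace-square deviation (TrSD) or the relative entropy (RE). For the linear infidelity (LI) the optimum is instead the {\em lustrated} state, the eigenstate of $\rho\sm$ with the largest eigenvalue. Further cost functions were treated in Ref.~\cite{CGLW21}.

These results assume that Alice knows Bob's measurement, or {\em unravelling}. The assumption matters because $\rho\sm$, unlike $\rho\fil$, depends on the unravelling \cite{CGW19,LWCW23}. Chantasri, Laverick and Wiseman \cite{CLW25} found numerically that smoothing with a wrongly assumed unravelling can be less accurate than filtering. The same dependence motivated the Petz-Fuchs smoothed state \cite{LSAL25,LBS25}, which makes no reference to Bob. That state was recently shown to be the purest in a class of unravelling-independent smoothed states \cite{Lav26}, but purity does not imply closeness to the true state. To our knowledge, no earlier work says whether the future record can reduce Alice's risk when she does not know the unravelling, or how she should then use it.

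We answer both questions. Alice is allowed an arbitrary set of candidate unravellings, and seeks the estimator whose largest risk is smallest (Sec.~\ref{Sec-Setup}). We show that this {\em minimax} estimator is the smoothed state of a least favourable unravelling for the TrSD (Sec.~\ref{Sec-TrSD}) and the RE (Sec.~\ref{Sec-RE}), and a lustrated state for the LI (Sec.~\ref{Sec-LI}). The three optimality results of Ref.~\cite{LGW21} are the case of a single candidate. Our main results concern the opposite case, where every unravelling is a candidate. There we construct estimators whose risk does not depend on the unravelling, solve the TrSD problem exactly for qubits, and find sharp conditions for an improvement over filtering.

The link between minimax estimators and least favourable priors is a classical one. Results 1, 4 and 5 apply it in the maximum-entropy form due to Tops\o e \cite{Top79} and to Gr\"unwald and Dawid \cite{GruDaw04}. Minimax quantum tomography, where the prior is unconstrained, was studied in Refs.~\cite{NgEng12,QTF19}. The smoothing problem differs in that Alice knows both the mean of the prior and the purity of the states in it. These two facts make the explicit solutions possible.

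\section{Risk for an Unknown Unravelling}
\label{Sec-Setup}
We consider a finite-dimensional Markovian system, and fix $\tau$ and $\past{\rm O}$ throughout. All true states lie in the support of $\rho\fil$, so we restrict every operator to that support. Its dimension is $d\ge2$, since for a pure $\rho\fil$ there is nothing to estimate.

Write $y=\fut{\rm O}$ for the future record, which may be diffusive or consist of jumps. It is described by a positive operator-valued measure (POVM) on the system at time $\tau$. Let $\wp(\dd y)$ be its distribution given $\past{\rm O}$, and $\E_y$ the corresponding average. We normalize the retrofiltered effect $\hat E_y\ge0$ so that $\Tr[\rho\fil\hat E_y]=1$. A state $\omega$ at time $\tau$ then gives $y$ the distribution $\Tr[\omega\hat E_y]\wp(\dd y)$, and $\E_y\{\hat E_y\}=I$. None of these objects depends on Bob.

An unravelling fixes the distribution $\mu$ of $\rho\god$ given $\past{\rm O}$, which is an ensemble of pure states with mean $\rho\fil$. An estimator is a measurable map from records $y$ to states $\estrho_y$. For a cost function ${\cal C}$, its risk is
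\beq\label{risk}
{\cal R}(\estrho,\mu)=\E_y\E_\mu\big\{\Tr[\rho\god\hat E_y]\,{\cal C}(\estrho_y,\rho\god)\big\}\,.
\eeq
This is the risk of Ref.~\cite{LGW21} averaged over the future record, which is generated after Bob has made his choice. For a single $\mu$, minimizing it is the same as minimizing the conditional risk for almost every $y$.

We first reduce $\mu$ to a matrix. Give the Hermitian operators the inner product $(A,B)=\Tr[AB]$, with norm $\|\cdot\|$. Let $e_y$ be the traceless part of $\hat E_y$, and let $\delta=\rho\god-\rho\fil$. Then
\beq\label{like}
\Tr[\rho\god\hat E_y]=1+(e_y,\delta)\,,\quad \E_y\{e_y\}=\E_\mu\{\delta\}=0\,.
\eeq
On the $(d^2-1)$-dimensional real space of traceless Hermitian operators, define the positive semidefinite matrices
\beq
J=\E_y\{|e_y)(e_y|\}\,,\qquad V_\mu=\E_\mu\{|\delta)(\delta|\}\,.
\eeq
Here $J$ is the Fisher information matrix of Alice's future record at $\rho\fil$, and $V_\mu$ is the covariance matrix of the true state. Writing $\tr$ for the trace of such matrices and $P(\rho)=\Tr[\rho^2]$, every unravelling obeys
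\beq\label{trV}
\tr\,V_\mu=1-P(\rho\fil)=:v\,.
\eeq
By Bayes' rule and \erf{like}, the smoothed state is $\E_\mu\{(\rho\fil+\delta)[1+(e_y,\delta)]\}$. With $V=V_\mu$, this equals
\beq\label{linear}
\rho_V(y):=\rho\fil+Ve_y\,.
\eeq

The three costs are $\|\estrho-\rho\god\|^2$, $S(\rho\god\|\estrho)$ and $1-\Tr[\estrho\rho\god]$, where $S(\omega\|\sigma)=\Tr[\omega(\log\omega-\log\sigma)]$ and logarithms are natural. On pure true states each cost is affine in $\rho\god$. The risk therefore depends on $\mu$ only through $V$:
\beq\label{riskV}
{\cal R}(\estrho,V)=\E_y\{\ell(\estrho_y,\rho_V(y))\}\,,
\eeq
where, with $S(\omega)$ the von Neumann entropy,
\begin{align}
\ell^{\rm TrSD}(\sigma,\omega)&=1-P(\omega)+\|\sigma-\omega\|^2\,,\label{l1}\\
\ell^{\rm RE}(\sigma,\omega)&=S(\omega)+S(\omega\|\sigma)\,,\label{l2}\\
\ell^{\rm LI}(\sigma,\omega)&=1-\Tr[\sigma\omega]\,.\label{l3}
\end{align}
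Each $\ell$ is non-negative, affine in $\omega$, and jointly lower semicontinuous. (For the last property, note that $\ell^{\rm RE}$ is the supremum over $\epsilon>0$ of the continuous functions $-\Tr[\omega\log(\sigma+\epsilon I)]$.) The minimum over $\sigma$, which we call $H(\omega)$, is $1-P(\omega)$, $S(\omega)$ and $1-\lambda_{\max}(\omega)$, respectively. Thus the lowest risk for a known unravelling is \cite{LGW21}
\beq
\Phi(V)=\E_y\{H(\rho_V(y))\}\,,
\eeq
which is concave and continuous in $V$. The lowest risk for an estimator that ignores $y$ is the filtering risk $H(\rho\fil)$, whatever the unravelling.

Now suppose Alice knows only that $\mu$ lies in a nonempty set $\mathfrak B$. We define her {\em guaranteed smoothing power} as
\beq\label{G}
G=H(\rho\fil)-\inf_{\estrho}\sup_{\mu\in\mathfrak B}{\cal R}(\estrho,\mu)\ \ge 0\,.
\eeq
An estimator attaining the infimum is minimax. Its risk is at least $G$ below the filtering risk for every candidate. Let ${\cal K}$ be the closed convex hull of $\{V_\mu:\mu\in\mathfrak B\}$, which allows Bob to pick a candidate at random. Since ${\cal R}(\estrho,V)$ is affine in $V$, and lower semicontinuous by Fatou's lemma, the supremum in \erf{G} is unchanged if taken over ${\cal K}$. In particular, every estimator satisfies
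\beq\label{weak}
\sup_{\mu\in\mathfrak B}{\cal R}(\estrho,\mu)\ge{\cal R}(\estrho,V^*)\ge\Phi(V^*)\,,
\eeq
where $V^*$ is any maximizer of $\Phi$ on ${\cal K}$. We call $V^*$ {\em least favourable}.

We say that Alice is {\em completely ignorant} if $\mathfrak B$ contains all pure-state ensembles with mean $\rho\fil$. We write $\Kall$ for the set of their covariances. The pairs $(\E\{\rho\god\},\E\{\rho\god\otimes\rho\god\})$ form the convex hull of a compact set in finite dimensions. Hence $\Kall$ is compact and convex, and each of its points comes from a finite ensemble. Bob's part of the environment purifies $\rho\fil$, so he can realize any such ensemble by measuring it \cite{HJW93}. This may require a joint measurement on all the output he has collected up to time $\tau$.

\section{Cost Function: Trace-Square Deviation}
\label{Sec-TrSD}
We begin with an arbitrary set of candidates.

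\result{1} {\em For the TrSD, the minimax estimator is $\rho_{V^*}(y)$. It is unique up to records of probability zero, and}
\beq\label{GTrSD}
G^{\rm TrSD}=\min_{V\in{\cal K}}\tr[VJV]\,.
\eeq

To prove this, take any $V\in{\cal K}$ and set $V_t=(1-t)V^*+tV$ for $0<t<1$. Then
\beq\label{perturb}
\begin{split}
\Phi(V^*)&\ge\Phi(V_t)={\cal R}(\rho_{V_t},V_t)\\
&=(1-t){\cal R}(\rho_{V_t},V^*)+t\,{\cal R}(\rho_{V_t},V)\\
&\ge(1-t)\Phi(V^*)+t\,{\cal R}(\rho_{V_t},V)\,,
\end{split}
\eeq
so ${\cal R}(\rho_{V_t},V)\le\Phi(V^*)$. Letting $t\to0$, lower semicontinuity of $\ell$ and Fatou's lemma give ${\cal R}(\rho_{V^*},V)\le\Phi(V^*)$. Thus $\rho_{V^*}$ attains the bound (\ref{weak}). Any other minimax estimator must also have ${\cal R}(\estrho,V^*)=\Phi(V^*)$, and by \erf{l1} it equals $\rho_{V^*}$ almost surely. Finally, $\E_y\{P(\rho_V(y))\}=P(\rho\fil)+\tr[VJV]$, which gives \erf{GTrSD}.

For the rest of this section Alice is completely ignorant. It is not obvious that $G$ can then be positive, as Bob might arrange his ensemble to defeat any given estimator. We show that Alice can make her risk independent of his choice.

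Let $W$ be a symmetric matrix and consider the operator $\rho_W(y)=\rho\fil+We_y$. Its cost is lower than that of $\rho\fil$ by $2(We_y,\delta)-\|We_y\|^2$. Averaging with the weight in \erf{like} gives
\beq\label{gain}
{\cal R}(\rho\fil,\mu)-{\cal R}(\rho_W,\mu)=2\,\tr[WJV_\mu]-\tr[WJW]\,.
\eeq
If $\rho_W(y)$ is not positive, Alice replaces it by the nearest state in the norm $\|\cdot\|$. Projection onto a closed convex set does not increase the distance to any point of the set, so this cannot raise her risk.

\result{2} {\em Let ${\cal A}$ be any affine space of symmetric matrices containing $\Kall$. Let $V_{\cal A}$ minimize $\tr[VJV]$ on ${\cal A}$, with minimum $g_{\cal A}$. Then $\rho_{V_{\cal A}}$ has risk exactly $v-g_{\cal A}$ for every unravelling, and is the minimax estimator if $V_{\cal A}\in\Kall$. In particular, if $J$ is invertible,
\beq\label{explicit}
\estrho_y=\rho\fil+\frac{1-P(\rho\fil)}{\tr\,J^{-1}}\,J^{-1}e_y
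\eeq
improves on filtering, for every unravelling, by
\beq\label{g1}
g_1=\frac{[1-P(\rho\fil)]^2}{\tr\,J^{-1}}>0\,.
\eeq
For $d=2$, \erf{explicit} is always a valid state and is exactly minimax, while $G^{\rm TrSD}=0$ if $J$ is singular.}

\medskip
Invertibility of $J$ means that the future record is informationally complete, that is, distinct states give it distinct distributions.

For the proof, note that $\tr[VJV]$ is a positive semidefinite quadratic form, so it attains its minimum on ${\cal A}$. Stationarity at $V_{\cal A}$ reads
\beq\label{equalizer}
\tr[V_{\cal A}JV]=g_{\cal A}\quad\text{for all }V\in{\cal A}\,.
\eeq
For $W=V_{\cal A}$, \erf{gain} therefore equals $g_{\cal A}$ for every $\mu$. If $V_{\cal A}\in\Kall$, it is least favourable and Result 1 applies. By \erf{trV} we may choose ${\cal A}_1=\{V:\tr\,V=v\}$. The Cauchy-Schwarz inequality gives $(\tr\,V)^2\le\tr[VJV]\,\tr\,J^{-1}$, with equality on ${\cal A}_1$ at
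\beq
V_1=v\,J^{-1}/\tr\,J^{-1}\,.
\eeq
This proves Eqs.~(\ref{explicit}) and (\ref{g1}).

Now let $d=2$, and let $u$ be traceless and Hermitian with $\|u\|=1$. The operator $\rho\fil+xu$ is a pure state exactly when $x^2+2x(\rho\fil,u)-v=0$. The roots $x_\pm$ have product $-v$, so $\rho\fil$ is a mixture of these two pure states. The covariance of that mixture is $-x_+x_-|u)(u|=v|u)(u|$. Mixing such ensembles over the eigenvectors of a given $V$ shows that
\beq\label{qubitK}
\Kall=\{V\ge0:\ \tr\,V=v\}\qquad(d=2)\,.
\eeq
Hence $V_1\in\Kall$, and it is realized by a measurement with at most six outcomes. If $J$ is singular, choosing $u$ in its kernel gives $\tr[VJV]=0$. This completes the proof.

The qubit solution is simple in Bloch form. Write $\rho\fil=(I+{\bf r}\cdot\hat{\bm\sigma})/2$, $e_y={\bf b}_y\cdot\hat{\bm\sigma}$ and $B=\E_y\{{\bf b}_y{\bf b}_y^\top\}=J/2$. The minimax Bloch vector and guaranteed power are
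\beq\label{bloch}
\check{\bf r}_y={\bf r}+\frac{1-|{\bf r}|^2}{\tr\,B^{-1}}B^{-1}{\bf b}_y\,,\quad
G^{\rm TrSD}=\frac{(1-|{\bf r}|^2)^2}{2\,\tr\,B^{-1}}\,.
\eeq
Evaluating them requires no sampling of Bob's records.

The operator $\rho\fil+J^{-1}e_y$ is the optimal unbiased estimator familiar from tomography \cite{RehHra02,DArPer07}. Equation (\ref{explicit}) shrinks it towards the prior mean, as in linear Bayes estimation \cite{Har69}. The amount of shrinkage depends only on the total prior variance, which Alice knows from \erf{trV}.

The construction extends to mixed true states, for which \erf{gain} still holds and $\tr\,V_\mu=\E_\mu\{P(\rho\god)\}-P(\rho\fil)$. Suppose Alice knows only that this excess purity is at least $v_0>0$. Then $W=v_0J^{-1}/\tr\,J^{-1}$ improves on filtering by at least $v_0^2/\tr\,J^{-1}$.

For pure true states and $d>2$ there are further linear constraints on $V$. With $\{X_a\}$ an orthonormal basis of traceless Hermitian operators, let
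\beq\label{M}
M(V)=\rho\fil\otimes\rho\fil+\sum_{ab}V_{ab}X_a\otimes X_b\,.
\eeq
Then $M(V_\mu)=\E_\mu\{\rho\god\otimes\rho\god\}$. So $\Kall$ lies in ${\cal A}_2=\{V:\mathbb S M(V)=M(V)\}$, where $\mathbb S$ swaps the two factors, and taking the trace shows that ${\cal A}_2\subseteq{\cal A}_1$. The minimizer $V_2$ on ${\cal A}_2$ solves a linear least-squares problem. Appendix \ref{App-exact} shows that, in every dimension, $\rho_{V_2}$ is exactly minimax when $\rho\fil$ is close enough to $I/d$ and $J$ to a given positive multiple of the identity.

We next ask how informative the future record must be. Let ${\cal E}$ be the real span of its POVM elements, and let $k=\dim{\cal E}=1+{\rm rank}\,J$. Call two states {\em indistinguishable} if they give $y$ the same distribution, that is, if their difference lies in ${\cal E}^\perp$.

\result{3} {\em Under complete ignorance, $G^{\rm TrSD}=0$ if and only if $\rho\fil$ is a mixture of pure states that are each indistinguishable from $\rho\fil$. For a fixed POVM, with $\rho\fil$ ranging over the states of full rank $d$:
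\begin{enumerate}
\item[(a)] if $k\le3$, then $G^{\rm TrSD}=0$ for every $\rho\fil$;
\item[(b)] if $k\ge2d$, then $G^{\rm TrSD}>0$ outside a closed set of measure zero;
\item[(c)] if $k\ge d^2-d+2$, then $G^{\rm TrSD}>0$ for every $\rho\fil$.
\end{enumerate}
For every $d\ge2$, none of these thresholds can be improved.}

\medskip
Since $J$ and $V_\mu$ are positive semidefinite, $\tr[V_\mu JV_\mu]=0$ is equivalent to $JV_\mu=0$, and hence to the vanishing of
\beq
\tr[JV_\mu]=\E_\mu\E_y\{(e_y,\delta)^2\}\,.
\eeq
By \erf{like}, this vanishes exactly when almost every $\rho\god$ is indistinguishable from $\rho\fil$. With \erf{GTrSD}, this proves the criterion.

Such mixtures also arise in the decomposition of matrix variances \cite{TotPet13,LekPet13,PetVir13}. Their existence for two observables, which is what (a) needs, is known \cite{LekPet13}, but the argument is short. The states indistinguishable from $\rho\fil$ form a compact convex set. Suppose an extreme point $\omega$ has rank at least two. The Hermitian operators on its support have dimension at least $4>k$, so some nonzero $X$ among them lies in ${\cal E}^\perp$. As $I\in{\cal E}$, this $X$ is traceless. Then $\omega\pm\epsilon X$ both lie in the set for small $\epsilon$, a contradiction. So all extreme points are pure, and $\rho\fil$ is a mixture of them.

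For (b), let $s$ be the orthogonal projection onto the $(k-1)$-dimensional traceless part of ${\cal E}$. Two states are indistinguishable exactly when they have the same image under $s$. The pure states form a compact manifold ${\cal P}$ of dimension $2d-2<k-1$, so $s({\cal P})$ is closed and has measure zero. Since $s$ maps the unit-trace Hermitian operators affinely onto its range, the preimage of $s({\cal P})$ among them is also closed and has measure zero. For $\rho\fil$ outside it, no pure state is indistinguishable from $\rho\fil$.

For (c), any pure-state decomposition of $\rho\fil$ contains $d$ linearly independent vectors, whose projectors are also linearly independent. If $G^{\rm TrSD}=0$, then $d$ such projectors lie in the affine space $\rho\fil+{\cal E}^\perp$. Its dimension $d^2-k$ is then at least $d-1$, so $k\le d^2-d+1$. Sharpness of the thresholds is proved in Appendix \ref{App-sharp}.

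When $G^{\rm TrSD}=0$, the uniqueness in Result 1 has a strong consequence. {\em Every} estimator that differs from $\rho\fil$ with nonzero probability is strictly worse than filtering for some unravelling.

As a physical example, take the driven two-level atom of Refs.~\cite{LGW21,CLW25}. It has Hamiltonian $(\Omega/2)\s{x}$ and decay rate $\Gamma$, and we write ${\cal L}$ for its Lindbladian. Alice homodynes a fraction $\eta>0$ of the fluorescence until a time $T>\tau$, with $\hat c=\kappa e^{-i\phi}\s{-}$ and $\kappa=\sqrt{\Gamma\eta}$. We claim that for any mixed $\rho\fil$,
\beq\label{atom}
G^{\rm TrSD}>0\quad\Longleftrightarrow\quad\Omega\cos\phi\ne0\,.
\eeq
Define ${\cal N}X=\hat c\dg X+X\hat c$ and $\hat A={\cal N}I$. Direct calculation gives
\beq\label{algebra}
\begin{split}
&\hat A=\kappa(\cos\phi\,\s{x}-\sin\phi\,\s{y})\,,\\
&{\cal N}\hat A=\kappa^2(I+\s{z})\,,\qquad{\cal N}\s{z}=-\hat A\,,\\
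&{\cal L}\dg\s{x}=-\tfrac{\Gamma}{2}\s{x}\,,\qquad{\cal L}\dg\s{y}=-\tfrac{\Gamma}{2}\s{y}-\Omega\s{z}\,,\\
&{\cal L}\dg\s{z}=\Omega\s{y}-\Gamma(I+\s{z})\,.
\end{split}
\eeq
The unnormalized effect evolves backwards from $I$ under a linear equation built from ${\cal L}\dg$ and ${\cal N}$. If $\Omega\cos\phi=0$, both maps preserve the span of $I$, $\hat A$ and $\s{z}$, so $k\le3$.

Conversely, measure time from $\tau$. The mean current at $t_1$, and its correlation between $t_1$ and $t_2>t_1$, are the expectation values at $\tau$ of \cite{WisMil10}
\beq
e^{{\cal L}\dg t_1}\hat A\quad\text{and}\quad e^{{\cal L}\dg t_1}{\cal N}e^{{\cal L}\dg(t_2-t_1)}\hat A\,.
\eeq
Being moments of the POVM, these operators lie in ${\cal E}$. Taking limits and derivatives at zero time, so do $\hat A$, ${\cal N}\hat A$ and ${\cal L}\dg{\cal N}\hat A$. If $\Omega\cos\phi\ne0$, these three and $I$ are linearly independent, so $k=4$. This proves \erf{atom}.

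The Y-homodyne detection ($\phi=\pi/2$) used in Ref.~\cite{LGW21} is therefore exceptional. For every other quadrature of the driven atom, \erf{bloch} beats filtering whatever Bob measures.

A second example allows a comparison with the Petz-Fuchs state $\sqrt{\rho\fil}\hat E_y\sqrt{\rho\fil}$ \cite{LSAL25}. Let $\rho\fil=I/d$ and $\hat E_y=d\,\Pi_y$, where the rank-one projectors $\Pi_y$ form a 2-design: $\E_y\{\Pi_y\otimes\Pi_y\}=(I+\mathbb S)/[d(d+1)]$. Measuring a random Pauli operator on a qubit is one instance. Then $J$ is $d/(d+1)$ times the identity, and $V_1$ is the covariance of the uniform ensemble of pure states. By Result 2 the minimax solution is
\beq
\estrho_y=\frac{I+\Pi_y}{d+1}\,,\qquad G^{\rm TrSD}=\frac{d-1}{d(d+1)^2}\,.
\eeq
The Petz-Fuchs state is $\Pi_y=\rho\fil+e_y/d$. By \erf{gain}, its risk {\em exceeds} that of filtering by $(d-1)^2/[d(d+1)]$ for every unravelling. It was not designed to estimate Bob's state, and this example shows that it cannot replace the minimax estimator for that task.

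\section{Cost Function: Relative Entropy}
\label{Sec-RE}
We now turn to the relative entropy, again starting with an arbitrary set of candidates. Here $V^*$ maximizes the average von Neumann entropy of the smoothed state.

\result{4} {\em For the RE, the minimax estimator is $\rho_{V^*}(y)$, unique up to records of probability zero. Moreover,
\beq\label{GRE}
G^{\rm RE}=\min_{V\in{\cal K}}\E_y\{S(\rho_V(y)\|\rho\fil)\}\ \ge\ G^{\rm TrSD}\,,
\eeq
and the two powers vanish together. Hence Result 3 and \erf{atom} also hold for the RE.}

\medskip
The argument around \erf{perturb} used only that $\ell$ is non-negative, lower semicontinuous, affine in $\omega$, and uniquely minimized at $\sigma=\omega$. All of these hold for \erf{l2}, which proves the first statement. The equality in \erf{GRE} follows from $\E_y\{\rho_V(y)\}=\rho\fil$.

For the inequality we use the quantum Pinsker inequality $S(\omega\|\sigma)\ge\frac12\|\omega-\sigma\|_1^2$, where $\|\cdot\|_1$ is the trace norm \cite{Wat18}. The positive and negative parts of a traceless Hermitian $X$ each have trace $\frac12\|X\|_1$, so $\|X\|^2\le\frac12\|X\|_1^2$. Therefore
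\beq\label{pinsker}
S(\omega\|\sigma)\ge\|\omega-\sigma\|^2\,,
\eeq
and $G^{\rm RE}\ge G^{\rm TrSD}$. Finally, if $G^{\rm TrSD}=0$, then some $V\in{\cal K}$ has $\rho_V(y)=\rho\fil$ almost surely, so $G^{\rm RE}=0$.

There is again an explicit estimator whose risk is independent of the unravelling. With $V_{\cal A}$ as in Result 2, let
\beq\label{expest}
\estrho_y=\frac{1}{Z_y}\exp\big(\log\rho\fil+2V_{\cal A}e_y\big)\,,
\eeq
where $Z_y$ normalizes the trace. This is always a valid state. By Eqs.~(\ref{linear}) and (\ref{equalizer}), its improvement over filtering is
\beq\label{REgain}
\E_y\{(\rho_V(y),2V_{\cal A}e_y)-\log Z_y\}=2g_{\cal A}-\E_y\{\log Z_y\}
\eeq
for every $V\in\Kall$. To bound the last term, put $X=2V_{\cal A}e_y$ and $\Delta=\estrho_y-\rho\fil$. Equations (\ref{expest}) and (\ref{pinsker}) give
\beq
\begin{split}
\log Z_y&=(\estrho_y,X)-S(\estrho_y\|\rho\fil)\\
&\le(\rho\fil,X)+(\Delta,X)-\|\Delta\|^2\\
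&\le(\rho\fil,X)+\tfrac14\|X\|^2\,.
\end{split}
\eeq
The last line averages to $g_{\cal A}$, so the improvement (\ref{REgain}) is at least $g_{\cal A}$. For an informationally complete record, the choice $V_{\cal A}=V_1$ thus lowers the RE risk by at least $[1-P(\rho\fil)]^2/\tr\,J^{-1}$ for every unravelling.

\section{Cost Function: Linear Infidelity}
\label{Sec-LI}
The linear infidelity needs a different argument, because the lustrated state is discontinuous where the largest eigenvalue is degenerate. The condition for beating filtering is also more demanding. Let $\ket{\psi_1}$ be an eigenvector of $\rho\fil$ with the largest eigenvalue, $\lambda_1$.

\result{5} {\em For the LI and any set of candidates, a minimax estimator exists, and
\beq\label{GLI}
G^{\rm LI}=\min_{V\in{\cal K}}\E_y\{\lambda_{\max}(\rho_V(y))\}-\lambda_1\,.
\eeq
Every minimax estimator is almost surely supported on the top eigenspace of $\rho_{V^*}(y)$, so it is the lustrated state wherever that is unique. Furthermore, $G^{\rm LI}>0$ if the future record is informationally complete and, with nonzero probability,
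\beq\label{overturn}
\lambda_1\bra{\psi_1}\hat E_y\ket{\psi_1}<1/d\,.
\eeq
For $d=2$ and complete ignorance, these two conditions are also necessary.}

\medskip
The estimators form a closed, bounded, convex subset of the Hilbert space of square-integrable operator-valued functions of $y$. This set is therefore weakly compact. The risk ${\cal R}(\estrho,V)$ is affine and continuous in each argument, using the weak topology for $\estrho$. For such a function on a product of compact convex sets, the minimum and maximum are attained and can be exchanged \cite{Sion58}. Hence a minimax estimator exists and its worst-case risk is $\Phi(V^*)$, which is \erf{GLI}. By \erf{weak} it has ${\cal R}(\estrho,V^*)=\Phi(V^*)$. So $\Tr[\estrho_y\rho_{V^*}(y)]=\lambda_{\max}(\rho_{V^*}(y))$ almost surely, which is the claim about its support.

For the sufficient condition, suppose that the record is informationally complete and $G^{\rm LI}=0$. Let $\mu$ be a finite ensemble with covariance $V^*$ and smoothed state $\rho\sm(y)$. We have $\lambda_{\max}(\rho\sm(y))\ge\bra{\psi_1}\rho\sm(y)\ket{\psi_1}$, and both sides average to $\lambda_1$. Thus $\ket{\psi_1}$ is almost surely a top eigenvector of $\rho\sm(y)$. For any $\ket{\chi}$ orthogonal to $\ket{\psi_1}$, it follows that
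\beq
\bra{\chi}\rho\sm(y)\ket{\psi_1}=\E_\mu\big\{\bra{\chi}\rho\god\ket{\psi_1}\Tr[\rho\god\hat E_y]\big\}=0
\eeq
almost surely. By informational completeness and linearity we may replace $\hat E_y$ by $\ket{\chi}\bra{\psi_1}$, which gives $\E_\mu\{|\bra{\chi}\rho\god\ket{\psi_1}|^2\}=0$. Each true state is therefore either $\ket{\psi_1}$ or orthogonal to it, and the first case has probability $\lambda_1$. Hence $\lambda_{\max}(\rho\sm(y))=\lambda_1\bra{\psi_1}\hat E_y\ket{\psi_1}$ almost surely. A largest eigenvalue is at least $1/d$, so \erf{overturn} has probability zero.

For necessity, let $d=2$. If the record is not informationally complete, Result 2 supplies an unravelling with $\rho\sm=\rho\fil$, so $G^{\rm LI}=0$. If \erf{overturn} has probability zero, let Bob prepare the eigenstates of $\rho\fil$. The smoothed state then has largest eigenvalue $\lambda_1\bra{\psi_1}\hat E_y\ket{\psi_1}\ge1/2$. This averages to $\lambda_1$, so again $G^{\rm LI}=0$.

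\section{Conclusion}
We have extended the optimality of quantum state smoothing, for all three cost functions of Ref.~\cite{LGW21}, from a known unravelling to an arbitrary set of candidates. The resulting estimators are never worse than filtering for any candidate, which removes the failure observed in Ref.~\cite{CLW25}. For the trace-square deviation and the relative entropy, an informationally complete future record gives a strict improvement with no knowledge of Bob's measurement, through the explicit estimators (\ref{explicit}) and (\ref{expest}). The first of these is exactly minimax for every qubit system. For less informative records, we found a necessary and sufficient condition for an improvement, and three sharp thresholds on the dimension spanned by the effects.

Two questions remain open. First, we have no general closed form for the minimax estimator with the relative entropy or the linear infidelity, nor with the trace-square deviation for all $d>2$. For a qubit, \erf{qubitK} reduces the first two problems to convex optimizations over five real parameters. Second, our guaranteed improvements hold for every unravelling, but the matching upper bounds on $G$ allow Bob a joint measurement on his past output. If he is restricted to continuous monitoring, possibly adaptive, Results 1, 4 and 5 still identify the minimax estimators, but the guaranteed power may be larger. Finding it requires a characterization of the covariance matrices that such monitoring can produce.

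\appendix
\section{Exact solution in higher dimensions}\label{App-exact}
Fix $d$ and $j>0$. We show that $V_2\in\Kall$ for all $(\rho\fil,J)$ in a neighbourhood of $(I/d,\,j\bm 1)$, where $\bm 1$ is the identity matrix. In both appendices, $\psi$ denotes a rank-one projector.

The uniform ensemble $\dd\psi$ has second moment $M_0=(I+\mathbb S)/[d(d+1)]$ and covariance $\bm 1/[d(d+1)]$. At $(I/d,\,j\bm 1)$ this covariance equals $V_1$. It lies in ${\cal A}_2$ and minimizes $\tr[VJV]$ on the larger space ${\cal A}_1$, so it also equals $V_2$.

Next, $V_2$ is continuous in $(\rho\fil,J)$ for $J>0$. Indeed, ${\cal A}_2$ is the solution set of a linear system in $V$ with fixed coefficients and a right-hand side that is polynomial in $\rho\fil$. The system is always consistent, because $\Kall$ is nonempty. So ${\cal A}_2$ is a fixed subspace with a continuously varying offset, and on it we minimize a positive definite quadratic form that is continuous in $J$.

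Finally, by polarization, the operators $\psi\otimes\psi$ span the Hermitian operators on the symmetric subspace. The map
\beq
{\cal F}(X)=\int\dd\psi\,\Tr[X(\psi\otimes\psi)]\,\psi\otimes\psi
\eeq
is therefore invertible on these operators, and each such operator $M$ can be written as
\beq
M=\int\dd\psi\,f_M(\psi)\,\psi\otimes\psi\,,
\eeq
with $f_M(\psi)=\Tr[{\cal F}^{-1}(M)(\psi\otimes\psi)]$. Since ${\cal F}$ maps the projector onto the symmetric subspace to $M_0$, we have $f_{M_0}=1$. By continuity, $f_M>0$ everywhere for $M=M(V_2)$ when $(\rho\fil,J)$ is near $(I/d,\,j\bm 1)$. By \erf{M}, this $M$ has unit trace and marginal $\rho\fil$. Hence $f_M(\psi)\dd\psi$ is a pure-state ensemble with mean $\rho\fil$ and covariance $V_2$, as required.

\section{Sharpness of the thresholds}\label{App-sharp}
Any $k$-dimensional space ${\cal E}$ of Hermitian operators that contains $I$, with $k\ge2$, is the span of a POVM. To see this, take a basis $A_i$ of its traceless part with operator norms at most one, and use the effects $(I\pm A_i)/[2(k-1)]$. It is thus enough to construct ${\cal E}$ in each case.

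{\em (a) With $k=4$, the power can be positive for every $\rho\fil$.} Let ${\cal E}$ be spanned by $I$ and the three Pauli operators of a two-dimensional subspace. For any state, let $w$ be its weight in this subspace and ${\bf r}$ its three Pauli expectation values. Then $w\ge|{\bf r}|$, with equality exactly when the corresponding $2\times2$ block has rank at most one. Pure states indistinguishable from $\rho\fil$ share its ${\bf r}$ and have $w=|{\bf r}|$, and so does any mixture of them. A full-rank $\rho\fil$ has $w>|{\bf r}|$, so it is not such a mixture.

{\em (b) With $k=2d-1$, the power can vanish on an open set.} We use a general-position argument. Let $N=(d-1)^2+1$, and let $T_\psi$ be the $(2d-2)$-dimensional tangent space to ${\cal P}$ at $\psi$. We first find pure states $\psi_1,\dots,\psi_N$ such that, for every $i$,
\beq\label{transverse}
{\rm span}\{\psi_1,\dots,\psi_N\}+T_{\psi_i}={\rm Herm}(d)\,,
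\eeq
the space of all Hermitian operators.

The space ${\rm span}\{\psi_i\}+T_{\psi_i}$ is the kernel of the compression $X\mapsto(I-\psi_i)X(I-\psi_i)$, whose range has dimension $N-1$. So \erf{transverse} holds exactly when the compressions of the other $N-1$ states have a nonzero Gram determinant. This determinant is a real-analytic function on the connected manifold ${\cal P}^N$. It is not identically zero, since the other states can be chosen as a basis of the Hermitian operators on the orthogonal complement of $\psi_i$. The product of the $N$ determinants is therefore not identically zero either, and suitable states exist.

Because $N+2d-2=d^2$, the $\psi_i$ are linearly independent and the sum in \erf{transverse} is direct. Their average $\rho_0$ has full rank, since $N$ independent operators cannot all be supported on one proper subspace. Let $D={\rm span}\{\psi_i-\psi_1\}$, which has dimension $N-1$, and set ${\cal E}=D^\perp$. Then $I\in{\cal E}$ and $k=2d-1$.

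On traceless operators, the projection $s$ of Sec.~\ref{Sec-TrSD} has kernel $D$. So $s(\psi_i)=s(\rho_0)$, and $s$ maps each $T_{\psi_i}$ bijectively onto the $(2d-2)$-dimensional range of $s$. By the inverse function theorem, for $\rho\fil$ near $\rho_0$ there are pure states $\psi_i(\rho\fil)$ that are indistinguishable from $\rho\fil$, depend continuously on it, and equal $\psi_i$ at $\rho_0$. The $N$ vectors $\psi_i(\rho\fil)-\rho\fil$ lie in $D$. At $\rho\fil=\rho_0$ they are the vertices of a full-dimensional simplex in $D$ with the origin in its interior, and this persists under small perturbations. Thus every $\rho\fil$ near $\rho_0$ is a mixture of the $\psi_i(\rho\fil)$, and $G^{\rm TrSD}=0$ on this neighbourhood.

{\em (c) With $k=d^2-d+1$, the power can vanish.} Let ${\cal E}$ be spanned by $I$ and the Hermitian operators with zero diagonal in a fixed basis. All diagonal states are then indistinguishable. Any diagonal $\rho\fil$ is a mixture of the basis states, so $G^{\rm TrSD}=0$.

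\end{document}
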